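\documentclass[a4paper,10pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}

\theoremstyle{remark}
\newtheorem{rk}[tm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\wsc}{\overset{\ast}{\rightharpoonup}}

\numberwithin{equation}{section}

\begin{document}
\title{A short construction of self-similar solutions\\ in the theory of weak turbulence\\ for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kierkels and Vel\'azquez proved that a quadratic kinetic equation from weak turbulence theory has solutions whose energy moves to infinity self-similarly. We give a short and self-contained proof of this theorem. Brouwer's theorem on a simplex provides profiles on a finite lattice, two test functions give the bounds needed to refine the lattice, and an elementary argument shows that the limit has a density that is locally H\"older continuous of order $\frac12$. We also give short proofs of the two other principal results of their paper, global existence and instantaneous condensation.
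\end{abstract}

\section{Introduction}
Weak turbulence theory uses kinetic equations to model the slow exchange of energy between the Fourier modes of a weakly nonlinear wave system (cf.~\cite{N11}, \cite{ZLF92}). For the cubic Schr\"odinger equation in three dimensions the kinetic equation is itself cubic, and it formally conserves mass and energy (cf.~\cite{DNPZ92}).

Its isotropic solutions were analysed by Escobedo and Vel\'azquez \cite{EV15}. They showed that, except for special initial data, a finite mass collects at frequency zero as $t\to\infty$, so that the energy has to move to ever higher frequencies. By keeping only the collisions that involve one particle at zero, they formally derived an equation for the distribution $G$ of the remaining particles. In weak form it is
\begin{equation}\label{eq:intro}
\partial_t\int\varphi(x)G(t,\dd x)=\frac12\iint\frac{\varphi(x+y)+\varphi(|x-y|)-2\varphi(x\vee y)}{\sqrt{xy}}\,G(t,\dd x)G(t,\dd y).
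\end{equation}
They conjectured that self-similar solutions of \eqref{eq:intro} describe the escape of the energy. Related equations for a Bose gas coupled to its condensate are studied in \cite{CE18} and \cite{E25}.

\medskip
The rigorous theory of \eqref{eq:intro} is due to Kierkels and Vel\'azquez \cite{KV15}, whose main theorem provides self-similar solutions of any finite energy. Their proof is dynamical, in the manner of \cite{EMR05}. After two regularizations they build a semigroup on measures, prove its weak continuity through a dual problem, and find a steady state in an invariant set by the Schauder--Tychonoff theorem. They then exclude concentration of energy at the origin, bound negative moments, and obtain regularity by duality in Lebesgue and fractional Sobolev spaces. The sequel \cite{KV16} proves that the profiles are smooth and decay exponentially. It also constructs profiles of infinite energy, again by a semigroup, but it relies on \cite{KV15} for existence at finite energy. These results are surveyed in \cite{K16}.

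\medskip
The proof given here needs no evolution problem. We solve the profile equation on a finite lattice by one application of Brouwer's theorem. The main point is that the {\em mass} of the lattice profiles is bounded, because the square roots of their tail masses satisfy a telescoping inequality. Given this bound, no energy can concentrate at the origin, the collision term passes to the limit with a bounded continuous kernel, and an atom that the limit may have at zero can simply be deleted. Finite mass is also all that our regularity argument uses, so negative moments never appear.

Several ingredients come from earlier work. Finite-dimensional discretization was used by Fournier and Lauren\c cot \cite{FL05} to construct self-similar profiles for the coagulation equation. From \cite{KV15} we take the reduction to a profile equation (Proposition 4.1 there), the continuity of the kernel, and the use of the test functions $(r-x)_+$ or $(x-r)_+$ to control the mass of a geometric sequence of intervals (Lemmas 3.11, 3.13, 4.20 and 4.21 there). The kernel $T_r$ below also appears in \cite{KV16}. Everything that we need from these papers is proved again here.

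\subsection{Preliminary definitions and notation}
\begin{df}
Let $\Mp$ be the set of finite nonnegative Borel measures on $[0,\infty)$. We write $\langle\mu,\varphi\rangle=\int\varphi\,\dd\mu$ and $\|\mu\|=\langle\mu,1\rangle$. The set $\Mp$ carries the weak-$\ast$ topology induced by $C_0([0,\infty))$, the continuous functions that vanish at infinity. Functions in $C_c^1([0,\infty))$ need not vanish at zero, and $C^{0,\alpha}((0,\infty))$ consists of the locally $\alpha$-H\"older functions. Maximum and minimum are denoted by $\vee$ and $\wedge$.
\end{df}

\begin{rk}\label{rk:standard}
We use the following standard facts. The sets $\{\|\mu\|\leq C\}\subset\Mp$ are compact and metrizable. A continuous curve in $\Mp$ has locally bounded mass, by Banach--Steinhaus. If $\mu_n\wsc\mu$, then $\mu_n\otimes\mu_n\to\mu\otimes\mu$ against $C_0([0,\infty)^2)$, by Stone--Weierstrass. If the second moments of $\mu_n$ are bounded as well, then $\langle\mu_n,\varphi\rangle\to\langle\mu,\varphi\rangle$ for every continuous $\varphi$ of at most linear growth.
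\end{rk}

\begin{df}
For $\varphi:[0,\infty)\to\mathbb{R}$ we set $K_\varphi(x,y):=0$ if $xy=0$, and
\[
K_\varphi(x,y):=\frac{\varphi(x+y)+\varphi(|x-y|)-2\varphi(x\vee y)}{\sqrt{xy}}\quad\text{if }x,y>0.
\]
\end{df}

\begin{lm}\label{lm:kernel}
If $\varphi\in C_c^1([0,\infty))$, then $K_\varphi\in C_0([0,\infty)^2)$ and $|K_\varphi|\leq2\|\varphi'\|_\infty$.
\end{lm}
\begin{proof}
By symmetry let $x\geq y>0$. The numerator equals $\int_0^y(\varphi'(x+s)-\varphi'(x-s))\dd s$. Hence $|K_\varphi(x,y)|\leq\omega(2y)\leq2\|\varphi'\|_\infty$, where $\omega$ is the modulus of continuity of $\varphi'$. This also gives continuity on the axes. Since the numerator is bounded by $2y\|\varphi'\|_\infty\wedge4\|\varphi\|_\infty\leq C\sqrt y$, we have $|K_\varphi(x,y)|\leq C/\sqrt x$, so $K_\varphi$ vanishes at infinity.
\end{proof}

\begin{df}
For $r>0$ and $\mu\in\Mp$ we set
\[
T_r(x,y):=\big(x\wedge y-|r-x\vee y|\big)_+,\qquad
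J_\mu(r):=\iint_{(0,\infty)^2}\frac{T_r(x,y)}{\sqrt{xy}}\,\mu(\dd x)\mu(\dd y).
\]
\end{df}

\begin{rk}\label{rk:hinge}
For $\varphi(x)=(r-x)_+$ and $x,y>0$ we have $K_\varphi=T_r/\sqrt{xy}\in[0,1]$, because $(d-y)_++(d+y)_+-2d_+=(y-|d|)_+$ for $d\in\mathbb R$. Moreover
\begin{equation}\label{eq:tent}
T_r(x,y)=(r-|x-y|)_+\ \text{ on }(r,\infty)^2,\quad\text{so}\quad
\frac{T_r(x,y)}{\sqrt{xy}}\geq\frac13\ \text{ on }(r,\tfrac32r]^2.
\end{equation}
The function $(r-x)_+$ is the uniform limit, as $\varepsilon\to0$, of the functions $\varphi_\varepsilon(x)=\frac1\varepsilon\int_r^{r+\varepsilon}(\rho-x)_+\dd\rho$, which lie in $C_c^1([0,\infty))$. For these we have, pointwise and boundedly,
\[
K_{\varphi_\varepsilon}\to K_\varphi,\qquad
x\varphi_\varepsilon'(x)-\varphi_\varepsilon(x)+\varphi_\varepsilon(0)=\frac1\varepsilon\int_r^{r+\varepsilon}\rho\,\mathbf 1_{\{x>\rho\}}\dd\rho\to r\,\mathbf 1_{\{x>r\}}.
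\]
By dominated convergence we may therefore use $(r-x)_+$ as a test function in \eqref{eq:weak} and \eqref{eq:profile} below.
\end{rk}

\begin{df}
For integers $n\geq2$ let $\Lambda_n:=\{\frac1n,\frac2n,\ldots,n\}$. We identify a signed measure $g$ on $\Lambda_n\cup\{0\}$ with the vector of its weights $g_x=g(\{x\})$, and we define another such measure by
\[
Q_n(g):=\frac12\sum_{x,y\in\Lambda_n,\ x+y\leq n}\frac{g_xg_y}{\sqrt{xy}}\big(\delta_{x+y}+\delta_{|x-y|}-2\delta_{x\vee y}\big).
\]
\end{df}

\begin{rk}
For every function $\varphi$ we have
\begin{equation}\label{eq:Qweak}
\langle Q_n(g),\varphi\rangle=\frac12\iint_{\{x+y\leq n\}}K_\varphi(x,y)\,g(\dd x)g(\dd y),
\end{equation}
and this is zero if $\varphi$ is affine. Since $\sqrt{xy}\geq\frac1n$ for $x,y\in\Lambda_n$, we also have
\begin{equation}\label{eq:Qloss}
Q_n(g)_x\geq-2n\|g\|\,g_x\quad\text{for }g\geq0\text{ and }x\in\Lambda_n\cup\{0\}.
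\end{equation}
\end{rk}

\subsection{Notion of weak solution}
\begin{df}\label{df:solution}
We call $G\in C([0,\infty):\Mp)$ a {\em weak solution} if
\begin{equation}\label{eq:weak}
\begin{split}
&\langle G(t),\varphi(t,\cdot)\rangle-\langle G(0),\varphi(0,\cdot)\rangle\\
&\qquad=\int_0^t\bigg[\langle G(s),\varphi_s(s,\cdot)\rangle+\frac12\iint K_{\varphi(s,\cdot)}(x,y)\,G(s,\dd x)G(s,\dd y)\bigg]\dd s
\end{split}
\end{equation}
whenever $t\geq0$ and $\varphi\in C^1([0,\infty):C_c^1([0,\infty)))$.
\end{df}

\begin{rk}
This is the notion of \cite{KV15}. The collision term is written there as the integral over $\{x>y\}$ plus half the integral over the diagonal, which is the same by symmetry. For the test functions above, $\varphi$, $\varphi_t$ and $\varphi_x$ are continuous and bounded on each strip $[0,T]\times[0,\infty)$.
\end{rk}

\subsection{Statement of main results}
The three results below are those of \cite{KV15}. They are proved in Sections \ref{sec:existence}, \ref{sec:condensation} and \ref{sec:selfsim} respectively, and these sections do not depend on one another.

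\begin{tm}[Global existence]\label{tm:existence}
Every $G_0\in\Mp$ is the initial value of a weak solution.
\end{tm}

\begin{pr}[Instantaneous condensation]\label{pr:condensation}
Let $G$ be a weak solution and let $\bar t\geq0$ satisfy $G(\bar t,(0,\infty))>0$. Then $G(t,\{0\})>G(\bar t,\{0\})$ for every $t>\bar t$.
\end{pr}

In \cite{KV15} this is reached through a chain of successively better lower bounds on the mass near zero. We replace that chain by a Riccati inequality and Fatou's lemma.

The main theorem is the following. A reader interested only in it can go directly to Section \ref{sec:selfsim}.

\begin{tm}[Self-similar solutions]\label{tm:selfsim}
For every $E\in[0,\infty)$ there is a nonnegative $\Phi\in C^{0,1/2}((0,\infty))\cap L^1(0,\infty)$ with $\int_0^\infty x\Phi(x)\dd x=E$ and with the following property. Whenever $t_0>0$ and $M\sqrt{t_0}\geq\|\Phi\|_{L^1}$, the formula
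\begin{equation}\label{eq:ansatz}
G(t,\dd x)=\bigg(M-\frac{\|\Phi\|_{L^1}}{\sqrt{t+t_0}}\bigg)\delta_0(\dd x)+\frac1{t+t_0}\Phi\Big(\frac x{\sqrt{t+t_0}}\Big)\dd x
\end{equation}
defines a weak solution, and $\|G(t)\|=M$ and $\int x\,G(t,\dd x)=E$ for all $t\geq0$.
\end{tm}

\begin{rk}
The statement in \cite{KV15} has $\Phi\in C^{0,\alpha}((0,\infty))$ for $\alpha<\frac12$, which follows from the above. The endpoint exponent is not a new fact, in view of the smoothness proved in \cite{KV16}.
\end{rk}

\section{Existence of weak solutions}\label{sec:existence}
We approximate \eqref{eq:weak} by ordinary differential equations on the lattices.

\begin{proof}[Proof of Theorem \ref{tm:existence}]
Let $g^n(0)$ be the image of $G_0$ under $x\mapsto n\wedge(\lfloor nx\rfloor/n)$. Then $\|g^n(0)\|=\|G_0\|$ and $g^n(0)\wsc G_0$. Solve the locally Lipschitz system $\partial_tg^n=Q_n((g^n)_+)$, where the positive part is taken in each component. By \eqref{eq:Qloss} a component has nonnegative derivative whenever it is nonpositive, so $g^n$ stays nonnegative. By \eqref{eq:Qweak} its mass is constant, so it exists for all $t\geq0$. Again by \eqref{eq:Qweak}, it satisfies \eqref{eq:weak} with the double integral restricted to $\{x+y\leq n\}$.

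For $\varphi\in C_c^1([0,\infty))$, Lemma \ref{lm:kernel} shows that $t\mapsto\langle g^n(t),\varphi\rangle$ is Lipschitz with constant $\|\varphi'\|_\infty\|G_0\|^2$. Such $\varphi$ are dense in $C_0([0,\infty))$. By Arzel\`a--Ascoli there are thus $G\in C([0,\infty):\Mp)$ and a subsequence along which $g^n(t)\wsc G(t)$ for every $t$. In particular $G(0)=G_0$.

Now let $\varphi$ be as in Definition \ref{df:solution}. For each $s$ the kernel $K_{\varphi(s,\cdot)}$ lies in $C_0([0,\infty)^2)$, so its restriction to $\{x+y>n\}$ tends to zero uniformly. By Remark \ref{rk:standard} the square bracket in the identity for $g^n$ then converges to the one in \eqref{eq:weak}. It is bounded uniformly in $n$ and $s\in[0,t]$, so \eqref{eq:weak} follows by dominated convergence.
\end{proof}

\section{Instantaneous condensation}\label{sec:condensation}
In this section we prove Proposition \ref{pr:condensation}. Fix a weak solution $G$ and put
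\[
m(t):=G(t,\{0\}),\qquad u(t,r):=\frac1r\int_{(0,\infty)}\Big(1-\frac xr\Big)_+G(t,\dd x).
\]
The product $ru(t,r)$ is nondecreasing in $r$, and
\begin{equation}\label{eq:ubound}
0\leq ru(t,r)\leq G(t,(0,r]).
\end{equation}
Testing \eqref{eq:weak} with $(r-x)_+$ (cf.~Remark \ref{rk:hinge}) gives, for $t_1\leq t_2$,
\begin{equation}\label{eq:balance}
m(t_2)+ru(t_2,r)=m(t_1)+ru(t_1,r)+\frac1{2r}\int_{t_1}^{t_2}J_{G(s)}(r)\,\dd s.
\end{equation}
Letting $r\to0$ we see that $m$ is nondecreasing. It therefore suffices to show that $G(\bar t,(0,\infty))=0$ if $m$ is constant on $[\bar t,\bar t+T]$ for some $T>0$. We shift time so that $\bar t=0$. Then \eqref{eq:balance} becomes
\begin{equation}\label{eq:noflux}
u(t,r)=u(0,r)+\frac1{2r^2}\int_0^tJ_{G(s)}(r)\,\dd s\quad\text{for }t\in[0,T]\text{ and }r>0.
\end{equation}

\subsection{An upper bound in the absence of condensation}
\begin{lm}\label{lm:riccati}
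If \eqref{eq:noflux} holds, then $u(\frac13T,r)\leq360/T$ for all $r>0$.
\end{lm}
\begin{proof}
Fix $r>0$. For $0<\rho\leq r$ and $t\leq T$ we obtain from \eqref{eq:tent} and \eqref{eq:noflux} that
\[
\int_0^tG(s,(\rho,\tfrac32\rho])^2\dd s\leq3\int_0^tJ_{G(s)}(\rho)\,\dd s\leq6\rho^2u(t,\rho)\leq6\rho r\,u(t,r).
\]
The intervals $(\rho,\frac32\rho]$ with $\rho=(\frac23)^jr$, $j\geq1$, partition $(0,r]$, and $\sum_{j\geq1}(\frac23)^{j/2}=2+\sqrt6<\sqrt{20}$. Hence \eqref{eq:ubound} and the triangle inequality in $L^2(0,t)$ give
\[
V(t):=\int_0^tu(s,r)^2\dd s\leq120\,u(t,r).
\]
By \eqref{eq:noflux} the function $u(\cdot,r)$ is continuous and nondecreasing on $[0,T]$. Thus $V$ is $C^1$ there, with $V'\geq V^2/120^2$. If $V(\frac23T)>0$, then integrating $(-1/V)'\geq120^{-2}$ over $[\frac23T,T]$ yields $V(\frac23T)\leq3\cdot120^2/T$, and otherwise this bound is trivial. The claim follows since $V(\frac23T)\geq\frac13T\,u(\frac13T,r)^2$.
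\end{proof}

\subsection{The collision term at small scales}
\begin{lm}\label{lm:L2}
Let $\mu\in\Mp$ and $\ell(\mu):=\liminf_{k\to\infty}k^2J_\mu(1/k)$, with $k\in\mathbb N$. If $\ell(\mu)<\infty$, then $\mu((0,r])=o(r)$ as $r\to0$. If $\ell(\mu)=0$, then $\mu((0,\infty))=0$.
\end{lm}
\begin{proof}
Let $\nu(\dd x)=x^{-1/2}\mu(\dd x)$ on $(0,\infty)$ and $f_r(z)=\frac1r\nu((z,z+r])\mathbf 1_{\{z>r\}}$. The set of $z\in\mathbb R$ for which $x,y\in(z,z+r]$ has length $(r-|x-y|)_+$. So Fubini and \eqref{eq:tent} give $\|f_r\|_{L^2}^2\leq r^{-2}J_\mu(r)$. If $\ell(\mu)<\infty$, a subsequence of $f_{1/k}$ therefore converges weakly in $L^2(0,\infty)$ to some $f$ with $\|f\|_{L^2}^2\leq\ell(\mu)$. For $\chi\in C_c((0,\infty))$, extended by zero, and small $r$ we have
\[
\int\chi f_r\,\dd z=\int\Big(\frac1r\int_{x-r}^x\chi(z)\dd z\Big)\nu(\dd x)\xrightarrow{r\to0}\int\chi\,\dd\nu.
\]
Thus $\mu(\dd x)=\sqrt xf(x)\dd x$ on $(0,\infty)$. By Cauchy--Schwarz, $\mu((0,r])\leq r\|f\|_{L^2(0,r)}$ for all $r>0$, which proves both claims.
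\end{proof}

\subsection{End of the proof of Proposition \ref{pr:condensation}}
\begin{proof}[Proof of Proposition \ref{pr:condensation}]
As explained above, we assume \eqref{eq:noflux} and show that $G(0,(0,\infty))=0$. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\frac12\int_0^t\ell(G(s))\,\dd s\leq\liminf_{k\to\infty}u(t,1/k)\quad\text{for }t\in[0,T].
\end{equation}
The right hand side is finite at $t=\frac13T$ by Lemma \ref{lm:riccati}, so $\ell(G(t_*))<\infty$ for some $t_*\in(0,\frac13T)$. By Lemma \ref{lm:L2} and \eqref{eq:ubound}, the right hand side of \eqref{eq:fatou} is then zero at $t=t_*$. Hence for almost every $s\in(0,t_*)$ we have $\ell(G(s))=0$, and so $G(s,(0,\infty))=0$. By continuity, $\langle G(0),\chi\rangle=0$ for all $\chi\in C_c((0,\infty))$.
\end{proof}

\section{Self-similar solutions}\label{sec:selfsim}
We now turn to Theorem \ref{tm:selfsim}. A finite nonnegative measure $\mu$ on $(0,\infty)$ will be called a {\em profile} if
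\begin{equation}\label{eq:profile}
\int\big(x\varphi'(x)-\varphi(x)+\varphi(0)\big)\mu(\dd x)=\iint K_\varphi(x,y)\,\mu(\dd x)\mu(\dd y)
\end{equation}
for all $\varphi\in C_c^1([0,\infty))$. We begin with the reduction to this equation.

\begin{pr}\label{pr:reduction}
Let $\Phi(x)\dd x$ be a profile with first moment $E<\infty$, let $t_0>0$, and let $M\sqrt{t_0}\geq\|\Phi\|_{L^1}$. Then \eqref{eq:ansatz} defines a weak solution with mass $M$ and first moment $E$ at all times.
\end{pr}
\begin{proof}
The condition on $M$ makes $G(t)$ nonnegative, and a change of variables gives its mass and first moment. Write $\lambda=\sqrt{t+t_0}$. For bounded continuous $\varphi$ we have
\[
\langle G(t),\varphi(t,\cdot)\rangle=M\varphi(t,0)+\frac1\lambda\int_0^\infty\big(\varphi(t,\lambda x)-\varphi(t,0)\big)\Phi(x)\dd x,
\]
so $G$ is continuous. For $\varphi$ as in Definition \ref{df:solution} we may differentiate under the integral, because $(1+x)\Phi\in L^1$. With $\psi(x)=\varphi(t,\lambda x)$ this gives
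\[
\frac{\dd}{\dd t}\langle G(t),\varphi(t,\cdot)\rangle=\langle G(t),\varphi_t(t,\cdot)\rangle+\frac1{2\lambda^3}\int_0^\infty\big(x\psi'(x)-\psi(x)+\psi(0)\big)\Phi(x)\dd x.
\]
Now $K_\psi(x,y)=\lambda K_{\varphi(t,\cdot)}(\lambda x,\lambda y)$, and these kernels vanish on the axes. By \eqref{eq:profile} the last term therefore equals
\[
\frac1{2\lambda^2}\iint K_{\varphi(t,\cdot)}(\lambda x,\lambda y)\Phi(x)\Phi(y)\dd x\dd y=\frac12\iint K_{\varphi(t,\cdot)}(x,y)\,G(t,\dd x)G(t,\dd y).
\]
Integration in time yields \eqref{eq:weak}.
\end{proof}

It remains to construct a profile with a prescribed first moment and to show that it has a H\"older continuous density.

\subsection{Existence of solutions to a lattice problem}
We replace the derivative in \eqref{eq:profile} by a backward difference, and set
\[
L_n\varphi(x):=nx\big(\varphi(x)-\varphi(x-\tfrac1n)\big)-\varphi(x)+\varphi(0)\quad\text{for }x\in\Lambda_n.
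\]
Like $K_\varphi$, this expression vanishes when $\varphi$ is affine.

\begin{lm}\label{lm:brouwer}
For $E\geq0$ and $n\geq2$ there is a nonnegative measure $g$ on $\Lambda_n$ with first moment $E$ such that, for every function $\varphi:[0,\infty)\to\mathbb R$,
\begin{equation}\label{eq:lattice}
\langle g,L_n\varphi\rangle=\iint_{\{x+y\leq n\}}K_\varphi(x,y)\,g(\dd x)g(\dd y).
\end{equation}
\end{lm}
\begin{proof}
Let $S$ be the simplex of nonnegative measures on $\Lambda_n$ with first moment $E$. For $g\in S$ define a signed measure on $\Lambda_n\cup\{0\}$ by
\[
A(g):=2Q_n(g)-\sum_{x\in\Lambda_n}g_x\big(nx(\delta_x-\delta_{x-1/n})-\delta_x+\delta_0\big).
\]
By \eqref{eq:Qweak}, $\langle A(g),\varphi\rangle$ is the right hand side of \eqref{eq:lattice} minus the left hand side. In particular $A(g)$ has zero total mass and zero first moment. On $S$ we have $\|g\|\leq nE$, so \eqref{eq:Qloss} and $nx\leq n^2$ give
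\[
A(g)_x\geq-c\,g_x\quad\text{for }x\in\Lambda_n,\text{ where }c=n^2(4E+1).
\]
Thus $g+\frac1cA(g)|_{\Lambda_n}$ is nonnegative. Its first moment is $E$, since the weight at zero does not contribute to a first moment. We have therefore defined a continuous map from $S$ to itself, and Brouwer's theorem provides a fixed point $g$. For this $g$ the measure $A(g)$ vanishes on $\Lambda_n$. Having zero total mass, it vanishes at $0$ too.
\end{proof}

\subsection{Existence of a measure-valued profile}
\begin{lm}\label{lm:bounds}
Any measure $g$ as in Lemma \ref{lm:brouwer} satisfies
\[
\|g\|\leq\big(\sqrt E+8\big)^2\qquad\text{and}\qquad\int x^2g(\dd x)\leq E+2E\|g\|.
\]
\end{lm}
\begin{proof}
Write $N(r)=g((r,\infty))$, and take $\varphi(x)=(r-x)_+$ in \eqref{eq:lattice}, with $0<r\leq\frac23$. We have $L_n\varphi(x)=0$ for $x\leq r$ and $L_n\varphi(x)\leq r$ for $x>r$. The kernel $K_\varphi$ is nonnegative, and by \eqref{eq:tent} it is at least $\frac13$ on $(r,\frac32r]^2$, a square contained in $\{x+y\leq n\}$. Hence
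\[
\big(N(r)-N(\tfrac32r)\big)^2\leq3rN(r).
\]
Since $\sqrt a\,(\sqrt a-\sqrt b)\leq a-b$ for $a\geq b\geq0$, it follows that
\[
\sqrt{N(r)}-\sqrt{N(\tfrac32r)}\leq\sqrt{3r},
\]
the case $N(r)=0$ being trivial. We sum this over $r=(\frac23)^j$, $j\geq1$. The left hand side telescopes, and we get
\[
\sqrt{\|g\|}-\sqrt{N(1)}\leq\sqrt3\,\sum_{j\geq1}(\tfrac23)^{j/2}=\sqrt3\,(2+\sqrt6)<8.
\]
As $N(1)\leq E$, this is the first bound. For the second we take $\varphi(x)=x^2$ in \eqref{eq:lattice}, for which $L_n\varphi(x)=x^2-\frac xn$ and $K_\varphi(x,y)=2(x\wedge y)^2/\sqrt{xy}\leq2x$.
\end{proof}

\begin{pr}\label{pr:profile}
For every $E\in[0,\infty)$ there is a profile with first moment $E$.
\end{pr}
\begin{proof}
Let $g^n$ be given by Lemma \ref{lm:brouwer}. By Lemma \ref{lm:bounds} and Remark \ref{rk:standard}, a subsequence converges to some $\mu\in\Mp$ against all continuous functions of at most linear growth. In particular $\int x\,\mu(\dd x)=E$.

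Let $\varphi\in C_c^1([0,\infty))$. Since $\varphi'$ is uniformly continuous and $\varphi$ has compact support,
\[
\max_{x\in\Lambda_n}\big|L_n\varphi(x)-\big(x\varphi'(x)-\varphi(x)+\varphi(0)\big)\big|\to0\quad\text{as }n\to\infty.
\]
So the left hand side of \eqref{eq:lattice} tends to that of \eqref{eq:profile}. By Lemma \ref{lm:kernel} we have $K_\varphi\in C_0([0,\infty)^2)$, and hence $\sup_{x+y>n}|K_\varphi|\to0$. So the right hand sides converge as well, and $\mu$ satisfies \eqref{eq:profile}.

Finally, the integrand on the left of \eqref{eq:profile} vanishes at $x=0$, and $K_\varphi$ vanishes on the axes. Restricting $\mu$ to $(0,\infty)$ thus changes neither \eqref{eq:profile} nor the first moment.
\end{proof}

\subsection{Regularity of the profile and proof of Theorem \ref{tm:selfsim}}
The equation expresses the tail function of a profile $\mu$ through $J_\mu$, while $J_\mu$ is half a derivative smoother than that tail function. We use this gain three times.

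\begin{pr}\label{pr:regularity}
Every profile $\mu$ has a density $\Phi\in C^{0,1/2}((0,\infty))$.
\end{pr}
\begin{proof}
Put $\nu(\dd x)=x^{-1/2}\mu(\dd x)$, $N(r)=\mu((r,\infty))$, $F(r)=\nu((r,\infty))$ and $J=J_\mu$. Testing \eqref{eq:profile} with $(r-x)_+$ (cf.~Remark \ref{rk:hinge}) gives
\begin{equation}\label{eq:integrated}
rN(r)=J(r)\quad\text{for all }r>0.
\end{equation}
For $\beta\in\{\frac12,1\}$, let $\mathcal B^\beta$ be the class of functions that are bounded and uniformly $\beta$-H\"older on $[a,\infty)$ for each $a>0$. This class is an algebra, and it contains $1/r$. We have $F(r)\leq a^{-1/2}\|\mu\|$ and $|F(r)-F(r')|\leq a^{-1/2}|N(r)-N(r')|$ for $r,r'\geq a$. Together with \eqref{eq:integrated} this shows that
\begin{equation}\label{eq:transfer}
J\in\mathcal B^\beta\quad\Longrightarrow\quad N,F\in\mathcal B^\beta.
\end{equation}
In what follows $a>0$ is arbitrary and $r,r'\geq a$.

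\medskip
{\em Step 1: $J\in\mathcal B^{1/2}$.} As a function of $r$, the kernel $T_r(x,y)$ is $1$-Lipschitz with values in $[0,x\wedge y]$. Therefore
\[
|T_r(x,y)-T_{r'}(x,y)|\leq(x\wedge y)^{1/2}|r-r'|^{1/2}.
\]
Both terms on the left vanish unless $x\vee y>\frac a2$. Hence
\[
|J(r)-J(r')|\leq\sqrt{2/a}\,\|\mu\|^2|r-r'|^{1/2},
\]
and also $0\leq J\leq\|\mu\|^2$. By \eqref{eq:transfer} we get $N,F\in\mathcal B^{1/2}$. In particular $\mu$ has no atoms.

\medskip
{\em Step 2: $J\in C^1((0,\infty))\cap\mathcal B^1$.} The diagonal is now a null set for $\mu\otimes\mu$, so
\begin{equation}\label{eq:Jsplit}
J(r)=2\int_{(0,\infty)}\bigg[\int_{(y,\infty)}(y-|r-x|)_+\,\nu(\dd x)\bigg]\frac{\mu(\dd y)}{\sqrt y}.
\end{equation}
The weak derivative of $(y-|r-x|)_+$ in $r$ is $\mathbf 1_{\{r<x<r+y\}}-\mathbf 1_{\{r-y<x<r\}}$. Since $\nu$ is finite on $(y,\infty)$, Fubini shows that the square bracket is a primitive, in $r$, of
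\[
w(r,y):=2F(r\vee y)-F(r+y)-F\big((r-y)\vee y\big).
\]
The three arguments of $F$ are at least $\frac r2$, lie within distance $y$ of $r\vee y$, and are $1$-Lipschitz in $r$. Consequently, if $F$ is $\beta$-H\"older on $[\frac a2,\infty)$ with constant $C$, then for all $y>0$
\begin{equation}\label{eq:w}
|w(r,y)|\leq2Cy^\beta,\qquad|w(r,y)-w(r',y)|\leq4C\big(y\wedge|r-r'|\big)^\beta.
\end{equation}
By Step 1 this holds with $\beta=\frac12$, so $w(r,y)/\sqrt y$ is bounded for $r\geq a$ and $y>0$. The function
\[
W(r):=2\int_{(0,\infty)}\frac{w(r,y)}{\sqrt y}\,\mu(\dd y)
\]
is thus bounded on $[a,\infty)$, and it is continuous by dominated convergence. Fubini in \eqref{eq:Jsplit} gives $J(r')-J(r)=\int_r^{r'}W(\rho)\dd\rho$. So $J'=W$ and $J\in\mathcal B^1$.

\medskip
{\em Step 3: $J'\in\mathcal B^{1/2}$.} By Step 2 and \eqref{eq:transfer}, the bounds \eqref{eq:w} hold with $\beta=1$. Since $y\wedge|r-r'|\leq y^{1/2}|r-r'|^{1/2}$, we find
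\[
|W(r)-W(r')|\leq8C\|\mu\|\,|r-r'|^{1/2}.
\]

By \eqref{eq:integrated} the function $N$ is $C^1$ on $(0,\infty)$. Hence $\mu$ has the density
\[
\Phi(r)=-N'(r)=\frac{N(r)-W(r)}r,
\]
which belongs to $\mathcal B^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:selfsim}]
Proposition \ref{pr:profile} gives a profile $\mu$ with first moment $E$. By Proposition \ref{pr:regularity} it has a density $\Phi\in C^{0,1/2}((0,\infty))$, which is nonnegative and integrable because $\mu$ is a finite nonnegative measure. Proposition \ref{pr:reduction} gives the remaining assertions.
\end{proof}

\end{document}
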